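\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\stopthm}{\hfill$\square$\medskip}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\gh}{\widehat g}
\newcommand{\Ph}{\widehat P}
\newcommand{\gt}{\widetilde g}
\newcommand{\Rt}{\widetilde R}
\newcommand{\vb}{\overline v}
\newcommand{\bb}{\overline b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Renormalized Volume Coefficients]{Renormalized Volume Coefficients as
Monge--Amp\`ere Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

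\section{Introduction}\label{intro}

The renormalized volume coefficients $v_k(g)$ were put forward by Chang and Fang \cite{CF} as variational replacements for the $\sigma_k$-curvatures of Viaclovsky \cite{V}. Graham \cite{G} showed that the equation $v_k(e^{2\om}g)=c$ is of second order in $\om$, described its form, and raised the possibility of carrying over to it the analytic theory of the $\sigma_k$-Yamabe problem. In this paper we give the conformal transformation law of $v_k$ in closed form, and we determine how far the restriction $k\leq n/2$ in Graham's theorems can be removed in even dimensions $n$. We then show that the existence theory does not carry over. For every $k\geq3$ there are conformal classes on spheres which contain admissible metrics, but none with $v_k$ constant.

Let $g$ be a Riemannian metric on a manifold $M$ of dimension $n\geq 3$, with Schouten tensor $P$ and $J=\tr P$. We identify symmetric 2-tensors with endomorphisms using $g$. Under a conformal change $\gh=e^{2\om}g$,
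\begin{equation}\label{Plaw}
\Ph=P-\na^2\om+d\om\otimes d\om-\tfrac12|d\om|^2g .
\end{equation}
The ambient metric of Fefferman and Graham \cite{FG} is a formal Ricci-flat metric
\begin{equation}\label{amb}
\gt=2t\,dt\,d\rho+2\rho\,dt^2+t^2g_\rho,\qquad g_\rho|_{\rho=0}=g .
\end{equation}
For $n$ odd, $g$ determines all the Taylor coefficients of $g_\rho$. For $n$ even, it determines those of order less than $n/2$ and the trace of the next one. Hence the expansion
$$
\left(\det g_\rho/\det g\right)^{1/2}\sim\sum_{k\geq0}v_k(g)\rho^k
$$
defines $v_k$ for all $k$ if $n$ is odd, and for $k\leq n/2$ if $n$ is even. It equals the elementary symmetric function $\sigma_k(P)$ if $k\leq2$, or if $g$ is locally conformally flat or Einstein. Its infinitesimal conformal variation has the form
\begin{equation}\label{var}
\delta v_k=-2kv_k\om+\na_i\big(L^{ij}_{(k)}\na_j\om\big)
\end{equation}
with $L_{(k)}$ symmetric; see \cite{ISTY} and Theorem 1.5 of \cite{G}. So the equation $v_k=c$ is variational. For $k\geq3$ this is in general false for $\sigma_k$ \cite{BG}.

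Theorem 1.1 of \cite{G} states that the transformation laws of $v_k$ and of the Taylor coefficients of $g_\rho$ involve at most two derivatives of $\om$. These quantities are polynomials, determined by a recursion, in $P$ and the extended obstruction tensors $\Om^{(l)}$. The latter are trace-free symmetric 2-tensors, defined for $l\geq1$, with $l\leq n/2-2$ if $n$ is even. They satisfy
$$
e^{2l\om}\widehat\Om^{(l)}=\Om^{(l)}(x,d\om),
$$
where $\Om^{(l)}(x,p)$ is an explicit polynomial in $p\in T^*_xM$, recalled in \eqref{Omlaw}. Our first result solves the recursion. In its statement, $\Om^{(l)}$ is taken to be $0$ when $n$ is even and $l\geq n/2-1$.

\begin{theorem}\label{closed}
Let $\gh=e^{2\om}g$. Let $U(\rho)$ and $V(\rho)$ be the formal solutions of the linear equation
\begin{equation}\label{jacobi}
E''=\Big(\sum_{l\geq1}\frac{\rho^{l-1}}{(l-1)!}\,\Om^{(l)}(x,d\om)\Big)E
\end{equation}
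with $U(0)=V'(0)=I$ and $U'(0)=V(0)=0$. Then
\begin{align}
e^{-2\om}g^{-1}\,\gh_{e^{2\om}\rho}&=(U+V\Ph)^*(U+V\Ph),\label{glaw}\\
\sum_{k\geq0}e^{2k\om}v_k(\gh)\rho^k&=\det(U+V\Ph).\label{vlaw}
\end{align}
If $n$ is odd, these identities hold to all orders. If $n$ is even, \eqref{glaw} holds modulo $\rho^{n/2}$, and its trace and \eqref{vlaw} hold modulo $\rho^{n/2+1}$.
\end{theorem}

Since $U$ and $V$ depend on $\om$ only through $d\om$, this contains Graham's theorem. It also shows that every Taylor coefficient of $\gh_\rho$ is at most quadratic in the second derivatives of $\om$, and that $v_k(\gh)$ is a linear combination of minors of $\Ph$. Thus $v_k$ is an operator of Monge--Amp\`ere type. This last fact could also be deduced from \cite{G} and the general theory of second order Euler--Lagrange equations \cite{AD}, \cite{BGG}. Taking $\om=0$ gives an explicit formula for every $v_k$; see \eqref{Ej} and \eqref{vk}. Equation \eqref{jacobi} is the Jacobi equation along a null geodesic of $\gt$, and the proof is the standard passage from Rosen to Brinkmann coordinates for plane waves, as in \cite{BBOP}.

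Consider next $n$ even and $k>n/2$. Here $v_k$ is undefined, and the general study of conformally variational invariants in \cite{CLY} also assumes $n\geq2k$. Nevertheless the conclusions of \cite{G} concerning $v_k$ can be extended to this range, with exactly one exception.

\begin{theorem}\label{even}
Let $n\geq4$ be even and $k>n/2$. There is a natural scalar invariant $\vb_k$ with the following properties.
\begin{enumerate}
\item $\vb_k(g)=\sigma_k(P)$ if $g$ is locally conformally flat or Einstein.
\item $\delta\vb_k=-2k\vb_k\om+\na_i(L^{ij}\na_j\om)$ for a natural symmetric tensor $L$.
\item Under conformal change,
$$
e^{2k\om}\vb_k(\gh)=\sigma_k(\Ph)+\sum_{m=0}^{k-1}r_{k,m}(x,d\om,\Ph),
$$
where $r_{k,m}$ is a linear combination of $m\times m$ minors of $\Ph$ whose coefficients are polynomials in $d\om$ of degree at most $2k-2m-2$.
\end{enumerate}
Moreover, $r_{k,k-1}=0$ unless $(n,k)=(4,3)$. For $(n,k)=(4,3)$, no natural scalar invariant satisfies {\rm(1)--(3)} with $r_{3,2}=0$.
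\end{theorem}

Property (3) with $r_{k,k-1}=0$ is the structure established for $v_k$ in Theorem 1.4 of \cite{G}. One might ask for more than (1). For conformally Einstein metrics there is a canonical ambient metric to all orders \cite{FG}, and so a canonical $v_k$ for every $k$. It is noted in \cite{CFG} that no direct formula for it is available. There is no polynomial one, so that for $v_k$ itself the range in \cite{G} is optimal.

\begin{theorem}\label{noext}
Let $n\geq4$ be even and $k>n/2$. No natural scalar invariant agrees with $v_k$ on all conformally Einstein manifolds of dimension $n$.
\end{theorem}

This is analogous to the nonexistence theorem of Gover and Hirachi \cite{GoH} for conformally invariant powers of the Laplacian.

We turn to the $v_k$-Yamabe problem. By Theorem~\ref{closed} we can write
$$
e^{2k\om}v_k(\gh)=F_g(x,d\om,\Ph),
$$
where $F_g(x,p,A)$ is a polynomial in $p$ and the symmetric tensor $A$. Set $\cL_g=\pa F_g/\pa A$, so that $\cL_g(x,0,P)=-L_{(k)}$. We call $g$ {\it elliptic} if $L_{(k)}$ is definite at every point. We call $g$ {\it admissible} if at every point
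$$
v_k(g)>0\qquad\text{and}\qquad \cL_g(x,0,P+tg)>0\quad\text{for all }t\geq0 .
$$
If $k\leq2$ or $g$ is locally conformally flat, admissibility is the usual condition that $P$ lie in the G\aa rding cone $\Gamma_k$. In these cases, on a compact manifold, every conformal class containing an admissible metric contains one with $v_k$ constant; see \cite{GW}, \cite{LL}, \cite{GV}, \cite{STW} and the references there. For $k\geq3$ and general metrics much less is known. Einstein metrics of nonzero scalar curvature are local extrema of the associated functional \cite{CFG}. For $n=2k$, a perturbative existence theorem is proved in \cite{GMS}, and the variational structure is studied in \cite{GS}. Recent accounts of the problem are given in \cite{ACPW} and \cite{C}. Our last theorem shows that the analogous existence statement fails for every $k\geq3$.

\begin{theorem}\label{nonexist}
Let $3\leq k\leq n$, with $k\leq n/2$ if $n$ is even. Let $(M^n,g_0)$ be a compact connected Einstein manifold of positive scalar curvature. Every $C^{2k-3}$ neighborhood of $g_0$ contains a smooth metric $g$ such that $[g]$ contains admissible metrics, but no admissible metric in $[g]$ has constant $v_k$. If $k=3$, then no elliptic metric in $[g]$ has constant $v_3$.
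\end{theorem}

The neighborhood cannot in general be taken in $C^{2k-2,\alpha}$. If $g_0$ is not a round sphere, the linearized operator at $g_0$ is invertible by Obata's eigenvalue estimate, and the implicit function theorem gives an admissible solution for each $g$ near $g_0$ in that norm; compare \cite{CFG}, \cite{GMS}. Theorem~\ref{nonexist} does not exclude solutions along which ellipticity fails. For $k\geq4$ it also does not exclude elliptic solutions which are not admissible.

The proof of Theorem~\ref{nonexist} adds to $g_0$ a small wave of high frequency. The wave leaves $P$ almost unchanged, but makes $\Om^{(k-2)}$ large enough to bring $\cL_g$ to the edge of positivity. All admissible conformal factors are then confined by the maximum principle, and too little freedom remains to solve the equation. The wave is modeled on the spirals of Nash \cite{N}, and the oscillation is handled by the perturbed test functions of Evans \cite{E}.

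\section{Jacobi Fields}\label{jac}

In this section we prove Theorem~\ref{closed} and write out the resulting formula for $v_k$. The arguments are valid in any signature. We first recall what is needed from \S2 of \cite{G}.

Let $g_\rho$ be any smooth family of metrics, and let $\Rt$ be the curvature tensor of \eqref{amb}. A prime denotes $\pa_\rho$, and the index $\infty$ refers to $\pa_\rho$. Set $\La^{(l)}_{ij}=\Rt_{\infty ij\infty,\infty\cdots\infty}|_{t=1}$, with $l-1$ covariant derivatives. The proof of Theorem 1.2 of \cite{G} contains the identities
\begin{equation}\label{Lam}
\La^{(1)}_{ij}=\tfrac12g''_{ij}-\tfrac14g^{ab}g'_{ia}g'_{jb},\qquad
\pa_\rho\La^{(l)}_{ij}=\La^{(l+1)}_{ij}+g^{ab}g'_{a(i}\La^{(l)}_{j)b},
\end{equation}
in which $g$ stands for $g_\rho$. When $\gt$ is an ambient metric, at $\rho=0$ we have $g'=2P$ and $\La^{(l)}=\Om^{(l)}$ whenever the latter is defined. For $n$ even, $\La^{(n/2-1)}$ is trace-free at $\rho=0$.

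Putting $\gt$ in the form \eqref{amb} relative to $\gh$ changes the coordinate frame at $\rho=0$ by a matrix depending only on $\om$ and $d\om$. The result, Proposition 2.6 of \cite{G}, is
\begin{equation}\label{Omlaw}
\Om^{(l)}(x,p)(X,X)=\big(\widetilde\na^{l-1}\Rt\big)(\xi,\widetilde X,\widetilde X,\xi;\xi,\ldots,\xi)\big|_{\rho=0,\,t=1},
\end{equation}
where $\xi=\pa_\rho-p^i\pa_i-\frac12|p|^2\pa_t$ and $\widetilde X=X+p(X)\pa_t$. This expresses only the tensoriality of $\widetilde\na^{l-1}\Rt$. So the same law holds for $\La^{(l)}|_{\rho=0}$ for any fixed $\gt$ of the form \eqref{amb}, Ricci-flat or not. If $g$ is locally conformally flat, then $\Om^{(l)}(x,p)=0$. If $g$ is Einstein, then the extended obstruction tensors and the higher Cotton tensors vanish, so Proposition 2.7 of \cite{G} gives
\begin{equation}\label{einstein}
\Om^{(l)}(x,p)=O(|p|^2)\quad\text{as }p\to0 .
\end{equation}

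\begin{proposition}\label{rosen}
For any smooth family $g_\rho$ with $g_\rho|_{\rho=0}=g$, we have $g^{-1}g_\rho=E^*E$, where
$$
E''=\La(\rho)E,\qquad E(0)=I,\qquad E'(0)=\tfrac12g^{-1}g'_\rho|_{\rho=0},
$$
and $\La(\rho)$ has Taylor series $\sum_{l\geq1}\La^{(l)}|_{\rho=0}\,\rho^{l-1}/(l-1)!$.
\end{proposition}

\begin{proof}
Let $S=\frac12g_\rho^{-1}g_\rho'$, and define $E$ by $E'=ES$, $E(0)=I$. For a family $\beta$ of bilinear forms, put $[\beta]=\beta(E^{-1}\cdot,E^{-1}\cdot)$. Then
$$
[\beta]'=[\beta'-\beta(S\cdot,\cdot)-\beta(\cdot,S\cdot)].
$$
Hence $[g_\rho]'=0$, so that $g_\rho=g(E\cdot,E\cdot)$. The second identity in \eqref{Lam} becomes $[\La^{(l)}]'=[\La^{(l+1)}]$, so $\La(\rho)=g^{-1}[\La^{(1)}]$ has the stated Taylor series. The first identity in \eqref{Lam} reads $S'+S^2=g_\rho^{-1}\La^{(1)}$. Therefore $E''=Eg_\rho^{-1}\La^{(1)}=\La(\rho)E$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{closed}}.
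Apply Proposition~\ref{rosen} to the ambient metric in normal form relative to $\gh$, and call the resulting endomorphism $\widehat E$. We have
$$
\gh^{-1}\Ph=e^{-2\om}g^{-1}\Ph,\qquad
\gh^{-1}\widehat\Om^{(l)}=e^{-2(l+1)\om}g^{-1}\Om^{(l)}(x,d\om).
$$
So $\widehat E(e^{2\om}\rho)$ solves \eqref{jacobi} with initial data $(I,\Ph)$, and hence equals $U+V\Ph$. This gives \eqref{glaw}, and \eqref{vlaw} follows by taking determinants. If $n$ is even, the undetermined tensors first affect $\widehat E$ at order $n/2$, where they add a multiple of $\widehat\La^{(n/2-1)}|_{\rho=0}$. This tensor is trace-free, so it does not contribute to $\tr\widehat E^*\widehat E$ or to $\det\widehat E$ at that order.
\stopthm

The Cauchy--Binet formula shows that $\det(U+VA)$ is a linear combination of minors of $A$. To make the coefficients explicit, put $Z_1=A$ and $Z_a=\Om^{(a-1)}(x,p)/(a-2)!$ for $a\geq2$. Write $U+VA=\sum E_j\rho^j$. Then $E_0=I$, $E_1=A$ and $j(j-1)E_j=\sum_{a=2}^jZ_aE_{j-a}$. Consequently
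\begin{equation}\label{Ej}
E_j=\sum Z_{a_r}\cdots Z_{a_1}\prod_{i:\,s_i\geq2}\frac1{s_i(s_i-1)},\qquad s_i=a_1+\cdots+a_i,
\end{equation}
summed over all $r\geq1$, $a_1\geq1$ and $a_2,\ldots,a_r\geq2$ with $s_r=j$. If $\overline\sigma_m$ denotes the complete polarization of $\sigma_m$, then
\begin{equation}\label{vk}
F_g(x,p,A)=\sum_{m=1}^k\ \sum_{\substack{j_1+\cdots+j_m=k\\ j_i\geq1}}\overline\sigma_m(E_{j_1},\ldots,E_{j_m}),
\end{equation}
and $v_k(g)=F_g(x,0,P)$. Each term in \eqref{vk} has weight $k$ if $A$ is given weight $1$ and $\Om^{(l)}$ weight $l+1$.

Let $k\geq3$. The tensor $\Om^{(k-1)}$ enters only through its trace, which is zero. The tensor $\Om^{(k-2)}$ enters only through $\tr E_k+\tr E_1\tr E_{k-1}-\tr(E_1E_{k-1})$, and there $\tr(Z_{k-1}A)$ has coefficient $\frac1{k(k-1)}-\frac1{(k-1)(k-2)}$. Thus
\begin{equation}\label{lead}
F_g(x,p,A)=\sigma_k(A)-\frac2{k!}\big\langle\Om^{(k-2)}(x,p),A\big\rangle+\cdots,
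\end{equation}
where each omitted term contains a factor $\Om^{(l)}(x,p)$ with $l\leq k-3$. For $k=3$ and $4$, \eqref{vk} reproduces the formulae listed in \cite{G}. With the Newton tensors $T_j=\pa\sigma_{j+1}/\pa A$ evaluated at $P$, the next case is
\[
\begin{split}
v_5=\sigma_5&+\tfrac13\tr\big(T_3\Om^{(1)}\big)+\tfrac1{12}\tr\big(T_2\Om^{(2)}\big)-\tfrac1{60}\tr\big(P\Om^{(3)}\big)\\
&+\tfrac2{15}\tr\big(P\Om^{(1)}\Om^{(1)}\big)-\tfrac1{12}J\tr\big(\Om^{(1)}\Om^{(1)}\big)-\tfrac1{20}\tr\big(\Om^{(1)}\Om^{(2)}\big).
\end{split}
\]

\section{Even Dimensions}\label{evendim}

This section contains the proofs of Theorems~\ref{even} and \ref{noext}. As in \cite{G}, a natural tensor is a linear combination of contractions of $g$, $g^{-1}$ and covariant derivatives of curvature, and its {\it level} is the total number of derivatives of $g$ in each term. We write $W$, $C$ and $B$ for the Weyl, Cotton and Bach tensors.

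The invariant $\vb_k$ will be the Euler--Lagrange expression of a truncation of \eqref{vk}. It is of second order because of the following fact, which is classical apart from the count of degrees; compare \cite{BGG}. We say that $\Phi(x,p,A)$ is {\it of type} $m$ if it is a linear combination of minors of $A$ of order at most $m$, with coefficients smooth in $x$ and polynomial in $p$.

\begin{lemma}\label{EL}
If $\Phi$ is of type $m$ and $a$ is a constant, then the Euler--Lagrange expression of $\int e^{a\om}\Phi(x,d\om,\Ph)\,dv_g$ is $e^{a\om}\Psi(x,d\om,\Ph)$ with $\Psi$ of type $m+1$.
\end{lemma}

\begin{proof}
Work in local coordinates, with subscripts on $\om$ denoting partial derivatives. By \eqref{Plaw}, the definition of type is unchanged if $\Ph$ is replaced by $(\om_{ij})$. So it is enough to consider a Lagrangian $fD$, where $f=f(x,\om,d\om)$ and $D$ is a minor of $(\om_{ij})$ of order at most $m$. Its cofactors $D^{ij}$ satisfy $\pa_iD^{ij}=\pa_jD^{ij}=0$. The Euler--Lagrange expression is therefore
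$$
f_\om D-\pa_l(f_{p_l}D)+D^{ij}\pa_i\pa_jf .
$$
The third derivatives of $\om$ cancel, since $\pa_lD=D^{ij}\om_{ijl}$. The terms containing $f_{p_lp_s}$ add up to
$$
-f_{p_lp_s}\big(\om_{ls}D-D^{ij}\om_{lj}\om_{is}\big),
$$
and the expression in parentheses is $D$ bordered by row $l$ and column $s$. The remaining terms are multiples of $D$, $D^{ij}$, $D^{ij}\om_{lj}$ and $D^{ij}\om_{il}$. Each of these is zero or, up to sign, a minor of order at most $m$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{even}}.
Let $\Phi(x,p,A)$ be the right side of \eqref{vk} with $\Om^{(l)}=0$ for $l\geq n/2-1$. Then $w_k(g)=\Phi(x,0,P)$ is a natural scalar invariant, and $e^{2k\om}w_k(\gh)=\Phi(x,d\om,\Ph)$. Its conformal variation is $\delta w_k=-2kw_k\om-S^{ij}\na_i\na_j\om+Y^i\na_i\om$, where $S=\pa\Phi/\pa A$ and $Y=\pa\Phi/\pa p$ are evaluated at $(x,0,P)$. Define
$$
\vb_k=w_k-\frac1{n-2k}\na_i\big(\na_jS^{ij}+Y^i\big).
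$$
Then $(n-2k)\vb_k$ is the conformal gradient of $\int w_k\,dv_g$.

If $g$ is locally conformally flat or Einstein, then $w_k=\sigma_k(P)$, $Y=0$ and $S=T_{k-1}(P)$. In both cases $S$ is divergence-free \cite{V}. This proves (1).

By Lemma~\ref{EL}, $e^{2k\om}\vb_k(\gh)$ is a linear combination of minors of $\Ph$ with coefficients polynomial in $d\om$. Since $\vb_k$ is natural, the part of degree $m$ in $\Ph$ and degree $d$ in $d\om$ has as coefficient a natural tensor of $g$ of level $2k-2m-d$. There are no natural tensors of level $1$. Those of level $0$ can be read off from a flat metric $g$, and by (1) they contribute exactly $\sigma_k(\Ph)$. All other terms have $2k-2m-d\geq2$, which proves (3).

Since $\vb_k$ is a gradient, the operator $\om\mapsto\delta\vb_k+2k\vb_k\om$ is formally self-adjoint. It has order at most two and annihilates constants, so (2) holds.

We next show that $r_{k,k-1}=0$ if $n\geq6$. Fix $g$, and choose any smooth family $g_\rho$ which has the determined Taylor coefficients through order $n/2-1$. For each $\gh\in[g]$, put the resulting metric $\gt$ in normal form relative to $\gh$, and let $u_k(\gh)$ be the coefficient of $\rho^k$ in $(\det\gh_\rho/\det\gh)^{1/2}$. This is not a natural invariant. However, Proposition 3.2 of \cite{G} does not assume the Einstein condition, and it shows that $\delta u_k+2ku_k\om$ is a divergence. So $(n-2k)u_k$ is the conformal gradient of $\int u_k\,dv_g$ on this conformal class.

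By Proposition~\ref{rosen} and the remark after \eqref{Omlaw}, $e^{2k\om}u_k(\gh)$ is given by \eqref{vk} with $\Om^{(l)}$ replaced by $\La^{(l)}|_{\rho=0}$. These tensors agree for $l\leq n/2-2$, and in particular for $l=1$. Counting weights, we find that $u_k-\sigma_k$ is of type $k-2$ and that $u_k-w_k$ is of type $k-3$. Lemma~\ref{EL} now shows that $u_k-\vb_k$ is of type $k-2$. Hence so is $\vb_k-\sigma_k$.

Let $n=4$, so that $w_k=\sigma_k$. If $k\geq5$, then $\vb_k=0$. If $k=4$, the $3\times3$ minors of $\Ph$ are the entries of $T_3(\Ph)$. So $r_{4,3}=\langle Q,T_3(\Ph)\rangle$ for a natural symmetric 2-tensor $Q$ of level $2$. Such a tensor is a linear combination of $P$ and $Jg$. By (1) it vanishes for all conformally flat metrics, so $Q=0$.

Finally, suppose that $n=4$, $k=3$, and that $\cI$ satisfies (1)--(3) with $r_{3,2}=0$. Then $\cI=\sigma_3(P)+\langle Q,P\rangle+r$, where $Q$ and $r$ are natural, of levels $4$ and $6$. Both vanish on conformally flat metrics, and their transformation laws involve only first derivatives of $\om$. In dimension $4$, the natural symmetric 2-tensors of level $4$ are spanned by
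$$
B,\quad |W|^2g,\quad W_{iajb}P^{ab},\quad \na^2J,\quad(\Delta J)g,\quad P^2,\quad JP,\quad J^2g,\quad|P|^2g .
$$
The last six are linearly independent on conformally flat metrics, and the law of the third involves $\na^2\om$. So $Q=\alpha B+\beta|W|^2g$, which is conformally invariant. It follows that
$$
\delta\cI=-6\cI\om-(T_2(P)+Q)^{ij}\na_i\na_j\om+Y^i\na_i\om,
$$
where $Y$ is the coefficient of $d\om$ in the law of $r$. The law of $Y$ again involves only first derivatives of $\om$. Since $B$ is divergence-free in dimension $4$, (2) gives
$$
\na^jT_2(P)_{ij}=-Y_i-\beta\na_i|W|^2 .
$$
The law of the right side involves only first derivatives of $\om$. The left side equals $P^{ab}C_{aib}$, whose law contains $\na^2\om$ at any point where $C\neq0$. This is a contradiction.
\stopthm

\noindent
{\it Proof of Theorem~\ref{noext}}.
Note that $k\geq3$. Suppose that $\cI$ is such an invariant. We may assume that it has level $2k$. Write $\delta\cI$ in terms of the symmetrized covariant derivatives of $\om$, and let $S$ be the coefficient of $\na^2\om$. Then $S$ is a natural symmetric 2-tensor of level $2k-2$, and $S=-\cL_g(x,0,P)$ for conformally Einstein $g$. Here $\cL_g$ is computed from \eqref{vk}, with all the $\Om^{(l)}$ defined by the canonical ambient metric; this is legitimate by Proposition~\ref{rosen}.

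By the Bianchi identity, modulo terms nonlinear in curvature we have
$$
S=\alpha\Delta^{k-3}B+\beta\Delta^{k-3}\na^2J+\gamma(\Delta^{k-2}J)g .
$$
For conformally flat metrics, $S=-T_{k-1}(P)$ has no linear part, so $\beta=\gamma=0$. The linear part of the ambient obstruction tensor is a nonzero multiple of $\Delta^{n/2-2}B$, and this tensor vanishes for conformally Einstein metrics \cite{FG}. Since $k-3\geq n/2-2$, it follows that $S$ vanishes to first order along any curve of conformally Einstein metrics starting at a flat metric. By \eqref{lead}, $S$ agrees with $\frac2{k!}\Om^{(k-2)}$ to first order along such a curve. So $\Om^{(k-2)}$ vanishes to first order too.

Consider the Ricci-flat Schwarzschild metrics
$$
g^a=(1-ar^{3-n})\,d\tau^2+(1-ar^{3-n})^{-1}dr^2+r^2g_{S^{n-2}}
$$
near a point $x$ with $r>0$. The metric $g^0$ is flat, and the curvature $R^a$ satisfies $\pa_aR^a|_{a=0}\neq0$. For each covector $p$, an inversion provides $\om$ with $\om(x)=0$ and $d\om(x)=p$ such that $e^{2\om}g^0$ is flat near $x$. Applying the preceding paragraph to the curve $e^{2\om}g^a$, we obtain
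\begin{equation}\label{vanish}
\pa_a|_{a=0}\,\Om_{g^a}^{(k-2)}(x,p)=0\quad\text{for all }p .
\end{equation}

For a Ricci-flat metric $g$, the canonical ambient metric is $2\,dt\,d(\rho t)+t^2g$. The only nonzero curvature components are $\Rt_{ijkl}=t^2R_{ijkl}$. Let $c(\theta)$ be the geodesic with initial velocity $\xi$. Along it we have $t=1-\frac12|p|^2\theta$. Its projection $x(\theta)$ to $M$ is a reparametrized geodesic, along which $t^2\dot x$ is parallel. If $p(X)=0$, then the $M$-component of the parallel extension $\widetilde X$ is $X/t$, with $X$ parallel along $x(\theta)$. Hence
$$
\Rt(\dot c,\widetilde X,\widetilde X,\dot c)=\big(1-\tfrac12|p|^2\theta\big)^{-4}R_{x(\theta)}(p,X,X,p),
$$
where $p$ is also extended to be parallel. By \eqref{Omlaw}, $\Om^{(l)}(x,p)(X,X)$ is the derivative of order $l-1$ of this function at $\theta=0$. Its part of highest degree in $p$ is
$$
\tfrac16(l+2)!\,\big(\tfrac12|p|^2\big)^{l-1}R_x(p,X,X,p).
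$$
Taking $g=g^a$ and $l=k-2$ contradicts \eqref{vanish}.
\stopthm

\section{Nonexistence}\label{nonex}

In this section we prove Theorem~\ref{nonexist}. We first construct $g$ and compute $F_g$ up to small errors. We then exhibit an admissible metric in $[g]$, and finally apply the maximum principle to a hypothetical solution.

Scale $g_0$ so that its Schouten tensor is $g_0$. Norms, traces, covariant derivatives and the identification of 2-tensors with endomorphisms all refer to $g_0$, which we also write as $I$. Put
$$
\tau=\binom{n-1}{k-1},\qquad\gamma=\binom{n-2}{k-2}=\frac{(k-1)\tau}{n-1}.
$$
We use the following standard facts; see \cite{CNS}. The cone $\Gamma_j$ is the component of $\{\sigma_j>0\}$ containing the positive definite matrices. It is contained in $\Gamma_{j-1}$, and on it $T_{j-1}$ is positive definite and Maclaurin's inequality holds. If $e$ is a unit vector and $A'$ is the restriction of $A$ to $e^\perp$, then $T_{k-1}(A)(e,e)=\sigma_{k-1}(A')$.

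Cover $M$ by finitely many balls $B_\alpha=\{h_\alpha<0\}$, where $h_\alpha\in C^\infty(M)$ has $0$ as a regular value and $\overline{B_\alpha}$ lies in a contractible coordinate chart. On each chart choose a coordinate function $z$, and an orthonormal triple of vector fields $\nu,e_1,e_2$ with $\nu=\na z/|\na z|$. At a point of $M'=M\setminus\bigcup\pa B_\alpha$, use the data of the first ball containing that point. Then $z,\nu,e_1,e_2$ are smooth on $M'$, with all derivatives bounded. For $\ep>0$, put $y=z/\ep$ and
\begin{gather*}
e=\cos y\,e_1+\sin y\,e_2,\qquad e^*=-\sin y\,e_1+\cos y\,e_2,\\
H=e\otimes e-e^*\otimes e^*,\qquad b=I-e\otimes e,\qquad
\bb=I-\tfrac12(e_1\otimes e_1+e_2\otimes e_2).
\end{gather*}
The tensor $H$ is trace-free, annihilates $\nu$, and satisfies $\pa_y^2H=-4H$. Also $b=\bb-\frac12H$ and $\frac12I\leq\bb\leq I$.

Choose nonempty open sets $G_0,G_1\subset M$, and $f\in C^\infty(M)$ with $f=j$ on $G_j$. For small $s>0$, let $\Sigma=\bigcup_\alpha\{|h_\alpha|\leq s^5\}$. Choose $\chi\in C_c^\infty(M')$ with $0\leq\chi\leq1$ and $\chi=1$ outside $\Sigma$. Define
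$$
\mu=\tau-\gamma s^3\langle\bb,\na^2f\rangle-s^5,\qquad\Theta=\chi\mu H,
$$
and
\begin{equation}\label{wave}
g=g_0+c_0\,\ep^{2k-2}|dz|^{2-2k}\,\Theta,\qquad c_0=k!\,(-4)^{1-k}\prod_{i=1}^{k-1}(2i-n).
\end{equation}
Our hypothesis on $k$ ensures that $c_0\neq0$. For fixed $s$, we have $g-g_0=O(\ep)$ in $C^{2k-3}$. In particular the Schouten tensor of $g$ is $I+O(\ep)$.

We will choose $s$ small and then $\ep$ small. Constants implied by $O(\ep)$ may depend on $s$, and we always take $\ep$ so small that these terms are bounded by $s^6$. All other constants are independent of $s$ and $\ep$.

\begin{lemma}\label{model}
For $|p|\leq1$, we have
$$
F_g(x,p,A)=\sigma_k(A)-\langle\Theta,A\rangle+\mathcal R(x,p,A),
$$
where $\mathcal R$ is a polynomial in $A$ of degree at most $k$ with coefficients $O(|p|^2+s^6)$.
\end{lemma}

\begin{proof}
The coefficient of degree $d$ of the polynomial $\Om^{(l)}(x,p)$ is a natural tensor of level $2l+2-d$. For $l\leq k-2$, all these tensors except $\Om^{(k-2)}$ itself have level at most $2k-3$. So they differ by $O(\ep)$ from their values for $g_0$, which satisfy \eqref{einstein}. By \eqref{lead}, it remains to prove that $\frac2{k!}\Om^{(k-2)}=\Theta+O(\ep)$.

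A natural tensor of level $2k-2$ is affine in the derivatives of $g$ of order $2k-2$, with coefficients depending only on $g$. So, modulo $O(\ep)$, the change in $\Om^{(k-2)}$ is given by the principal symbol of its linearization at the covector $dz$. Since $H$ is trace-free and annihilates $\nu$, it suffices to compute the linearization at a flat metric in the direction of a trace-free, divergence-free tensor $h$. For such tensors the ambient equations, (3.17) of \cite{FG}, linearize to
$$
\rho h_\rho''-\left(\tfrac n2-1\right)h_\rho'-\tfrac12\Delta h_\rho=0 .
$$
Thus $\pa_\rho^{k-1}h_\rho|_{\rho=0}=\prod_{i=1}^{k-1}(2i-n)^{-1}\Delta^{k-1}h$. By \eqref{glaw}, this is the linearization of $2\Om^{(k-2)}$. For $h=g-g_0$ we have $\Delta^{k-1}h=c_0(-4)^{k-1}\Theta+O(\ep)$, and the claim follows.
\end{proof}

Call a triple $(x,p,A)$ admissible if $F_g(x,p,A)>0$ and $\cL_g(x,p,A+tg)>0$ for all $t\geq0$. Since $F_{\gh}(x,0,A)=e^{-2k\om}F_g(x,d\om,A)$, the metric $\gh=e^{2\om}g$ is admissible exactly when every triple $(x,d\om,\Ph)$ is.

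\begin{lemma}\label{trace}
There is a constant $K$ such that, for all small $s$, every admissible triple with $|p|\leq s$ satisfies $\tr A\geq\frac12|A|-K$.
\end{lemma}

\begin{proof}
Otherwise there are $s_i\to0$ and admissible triples with $|p_i|\leq s_i$ and $\tr A_i<\frac12|A_i|-i$. Then $|A_i|\to\infty$. In orthonormal frames, a subsequence of $A_i/|A_i|$ converges to a matrix $A$ with $|A|=1$ and $\tr A\leq\frac12$. The functions
$$
t\mapsto|A_i|^{-k}F_g(x_i,p_i,A_i+t|A_i|g)
$$
are positive and increasing on $[0,\infty)$. By Lemma~\ref{model} they converge to the nonconstant polynomial $\sigma_k(A+tI)$, which is therefore positive for $t>0$. So $A\in\overline{\Gamma}_k\subset\overline{\Gamma}_2$. This gives $\tr A\geq|A|=1$, a contradiction.
\end{proof}

For a fixed function $\psi\in C^\infty(M)$, define the corrected function
$$
\psi^\ep=\psi-\tfrac18\ep^2\chi\,|dz|^{-2}\langle H,\na^2\psi\rangle .
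$$
Then $\psi^\ep-\psi=O(\ep)$ in $C^1$, and
$$
\na^2\psi^\ep=\na^2\psi+\tfrac12\chi\langle H,\na^2\psi\rangle\,\nu\otimes\nu+O(\ep).
$$
In particular $\na^2\psi^\ep$ is bounded. Since $b(\nu,\nu)=1$, on $M'$ we have
\begin{equation}\label{corr}
\langle b,\na^2\psi^\ep\rangle=\langle\bb,\na^2\psi\rangle-\tfrac12(1-\chi)\langle H,\na^2\psi\rangle+O(\ep).
\end{equation}

\begin{proposition}\label{nonempty}
For small $s$, the metric $g_*=\exp(2s^3f^\ep)\,g$ is admissible and has positive definite Schouten tensor.
\end{proposition}

\begin{proof}
The corresponding triples have $p=O(s^3)$ and $A=I-s^3\na^2f^\ep+O(s^6)$. Since $\tr\Theta=0$, Lemma~\ref{model} gives $F_g=\binom nk+O(s^3)>0$.

Let $Q=T_{k-1}(A)-\Theta$. We claim that $Q\geq\frac12s^5I$. This is clear off $M'$, where $\Theta=0$. On $M'$ use the expansion
$$
T_{k-1}(I+D)=\tau I+\gamma\big((\tr D)I-D\big)+O(|D|^2).
$$
Together with \eqref{corr} and the definition of $\mu$, it gives
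$$
Q(e,e)=s^5+(1-\chi)\big(\mu+O(s^3)\big)+O(s^6)\geq s^5-Cs^6 .
$$
On $e^\perp$ we have $\Theta\leq0$, so $Q\geq(\tau-Cs^3)I$ there. The mixed components of $Q$ are $O(s^3)$, and their squares are negligible compared with $s^5$. This proves the claim.

Because $A>0$, we have $T_{k-1}(A+tI)\geq T_{k-1}(A)+\tau t^{k-1}I$ for $t\geq0$. By Lemma~\ref{model},
$$
\cL_g(x,p,A+tg)\geq\big(\tfrac12s^5+\tau t^{k-1}-Cs^6(1+t^{k-1})\big)I>0 .
$$
\end{proof}

\noindent
{\it Proof of Theorem~\ref{nonexist}}.
Let $g$ be given by \eqref{wave}. By Proposition~\ref{nonempty}, $[g]$ contains an admissible metric. Suppose that $\gh=e^{2\om}g$ is admissible and that $v_k(\gh)=c$ is constant. We derive a contradiction for small $s$ by touching $\om$ from below with two test functions.

For $j=0,1$, choose a function $q_j$ on $M$ with no critical points outside $G_j$. Such a function is obtained by moving the critical points of a Morse function into $G_j$ with a diffeomorphism. Since $\frac12I\leq\bb\leq I$, for large $\lambda$ a suitable positive multiple $\psi_j$ of $e^{\lambda q_j}$ satisfies
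\begin{equation}\label{hopf}
\langle\bb,\na^2\psi_j\rangle\geq1\quad\text{on }M'\setminus G_j .
\end{equation}
Let $\zeta=\sum_\alpha(h_\alpha^2+s^{10})^{1/2}$. Its Hessian is
$$
\na^2\zeta=\sum_\alpha\left(\frac{h_\alpha\na^2h_\alpha}{(h_\alpha^2+s^{10})^{1/2}}+\frac{s^{10}\,dh_\alpha\otimes dh_\alpha}{(h_\alpha^2+s^{10})^{3/2}}\right).
$$
So $|\zeta|+|d\zeta|\leq C$ and $\na^2\zeta\geq-CI$ on $M$, while $\Delta\zeta\geq c_1s^{-5}$ on $\Sigma$ for some $c_1>0$. Fix $N$ with $c_1N>n+K+1$, and set
$$
\phi_j=s^3f^\ep+s^4\psi_j^\ep+Ns^5\zeta .
$$
Let $x_j$ be a minimum point of $\om-\phi_j$. At $x_j$, put $p=d\om$ and $A=\Ph$. Then $p=O(s^3)$, and \eqref{Plaw} gives
$$
A\leq I-\na^2\phi_j+Cs^6I .
$$

If $x_j\in\Sigma$, then $\tr A\leq n-c_1N+Cs^3<-K$, contrary to Lemma~\ref{trace}. So $x_j\notin\Sigma$, and $\chi(x_j)=1$. Furthermore,
\begin{equation}\label{upper}
A\leq I-s^3\na^2f^\ep-s^4\na^2\psi_j^\ep+Cs^5I .
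\end{equation}
In particular $\tr A\leq C$, so Lemma~\ref{trace} gives $|A|\leq C$.

Let $A'$ be the restriction of $A$ to $e^\perp$. Evaluate the inequality $\cL_g(x_j,p,A+tg)>0$ on $(e,e)$. By Lemma~\ref{model},
$$
\sigma_{k-1}(A'+tI)\geq\mu-Cs^6>0\quad\text{for }0\leq t\leq|A|+1 .
$$
Hence $A'\in\Gamma_{k-1}$, and Maclaurin's inequality yields
\begin{equation}\label{lower}
\tr A'\geq(n-1)\left(\frac{\mu-Cs^6}{\tau}\right)^{\frac1{k-1}}\geq n-1-s^3\langle\bb,\na^2f\rangle-Cs^5 .
\end{equation}
On the other hand $\tr A'=\langle b,A\rangle$, so \eqref{upper} and \eqref{corr} give
$$
\tr A'\leq n-1-s^3\langle\bb,\na^2f\rangle-s^4\langle\bb,\na^2\psi_j\rangle+Cs^5 .
$$
Thus $\langle\bb,\na^2\psi_j\rangle\leq Cs$ at $x_j$. By \eqref{hopf}, $x_j\in G_j$.

We now evaluate the equation at $x_j$. On $G_j$ the function $f^\ep=f$ is constant and $\mu=\tau-s^5$. By \eqref{upper}, the bounded tensor $D=(1+Cs^4)I-A$ is nonnegative for a suitable $C$. By \eqref{lower}, its restriction to $e^\perp$ has trace $O(s^4)$. It follows that $A'=I+O(s^4)$, and that the mixed component $w=A(e,\cdot)|_{e^\perp}$ satisfies $|w|^2=O(s^4)$. Therefore
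\begin{align*}
\sigma_k(A)&=\sigma_k(A')+A(e,e)\,\sigma_{k-1}(A')-T_{k-2}(A')(w,w)\\
&=\tbinom{n-1}k+\tau A(e,e)+O(s^4),\\
\langle\Theta,A\rangle&=\mu\big(A(e,e)-A(e^*,e^*)\big)=\tau A(e,e)-\tau+O(s^4).
\end{align*}
The terms in $A(e,e)$ cancel in $F_g$, and Lemma~\ref{model} gives
$$
c\,e^{2k\om(x_j)}=\tbinom nk+O(s^4),\qquad j=0,1 .
$$
Hence $\om(x_1)-\om(x_0)=O(s^4)$. But $\phi_j=s^3f+O(s^4)$ uniformly on $M$. So at both $x_0$ and $x_1$, the function $\om-s^3f$ is within $O(s^4)$ of its minimum. Since $f(x_j)=j$, this gives $\om(x_1)-\om(x_0)=s^3+O(s^4)$. For small $s$ the two estimates are incompatible. Fixing such an $s$ and taking $\ep$ small proves the first statement.

Finally, let $k=3$. We show that every elliptic metric in $[g]$ with constant $v_3$ is admissible. Take $g_*$ as the background metric, with Schouten tensor $P_*>0$, and write the given metric as $\gh=e^{2\om}g_*$. By \eqref{lead},
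$$
\cL_{g_*}(x,p,A)=T_2(A)-\tfrac13\Om^{(1)}(x,p),\qquad\tr\cL_{g_*}=(n-2)\sigma_2(A).
$$
At a maximum point of $\om$ we have $d\om=0$ and $\Ph\geq P_*$. Since $T_2$ is monotone on positive definite matrices, $\cL_{g_*}$ is positive definite along the segment from $P_*$ to $\Ph$ at that point. So $F_{g_*}(x,0,\Ph)\geq v_3(g_*)>0$ there, and the constant $v_3(\gh)$ is positive. By ellipticity and connectedness, $\cL_{g_*}(x,d\om,\Ph)>0$ everywhere. Taking the trace gives $\sigma_2(\Ph)>0$, and by connectedness again $\Ph\in\Gamma_2$ everywhere. It follows that
$$
\frac d{dt}\,T_2(\Ph+tg_*)=(n-2)\,T_1(\Ph+tg_*)>0\quad\text{for }t\geq0 .
$$
Thus $\gh$ is admissible, and the first statement applies.
\stopthm

\end{document}
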